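# Elastic bodies with viscous fluid inclusions: homogenization for all times, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casado-Díaz showed that an elastic body with $\varepsilon$-periodic inclusions of Stokes fluid converges, weakly and on bounded time intervals, to a viscoelastic body with memory. We prove that the convergence is uniform on the whole half-line $t\ge0$. In $C^2$ domains we obtain an algebraic rate for all finite-energy data, a corrector estimate, and the optimal rate $O(\varepsilon)$ for forces that are regular in time. All constants are independent of time, and no non-degeneracy of the memory kernel is assumed.

## 1. Introduction

### 1.1 The model

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be bounded and open, and let $Y=(-\frac12,\frac12)^N$. Let $O$ be a connected Lipschitz open set with $\overline O\subset Y$ and $Y^s=Y\setminus\overline O$ connected. Put
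$$Y_k=\varepsilon(k+Y),\quad K_\varepsilon=\{k\in\mathbb Z^N:Y_k\subset\Omega\},\quad \Omega^l=\bigcup_{k\in K_\varepsilon}\varepsilon(k+O),\quad\Omega^s=\Omega\setminus\overline{\Omega^l}.$$
The density $\rho_\varepsilon$ is $\rho^s>0$ in the solid $\Omega^s$ and $\rho^l>0$ in the fluid $\Omega^l$, and $\bar\rho=\rho^s|Y^s|+\rho^l|O|$. The viscosity is $\mu>0$. The elasticity tensor $A$ is constant, symmetric and positive definite on the space $\mathbb S$ of symmetric matrices.

We write $e(u)$ for the symmetric gradient and $\alpha\odot n$ for the symmetric part of $\alpha\otimes n$. The norms of $L^2(\Omega)$ and $H^j(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_j$, and $(\cdot,\cdot)$ is the $L^2(\Omega)$ pairing. All pairings are extended *bilinearly* to complex fields. A hat denotes the Laplace transform. Set
$$V_\varepsilon=\{u\in H^1_0(\Omega)^N:\operatorname{div}u=0\text{ in }\Omega^l\},$$
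$$a(u,\phi)=\int_{\Omega^s}Ae(u):e(\phi),\qquad b(u,\phi)=2\mu\int_{\Omega^l}e(u):e(\phi).$$

The data are an initial stress $\sigma\in L^2(\Omega^s;\mathbb S)$, extended by zero, an initial momentum $p\in L^2(\Omega)^N$, and a force $f\in L^1(0,\infty;L^2(\Omega)^N)$. The displacement from the initial position, $u_\varepsilon=u_\varepsilon[\sigma,p,f]$, takes values in $V_\varepsilon$ and satisfies, for all $\phi\in V_\varepsilon$,
$$\begin{gathered}\tfrac d{dt}(\rho_\varepsilon u_\varepsilon',\phi)+a(u_\varepsilon,\phi)+b(u_\varepsilon',\phi)=(f,\phi)-(\sigma,e(\phi)),\\ u_\varepsilon(0)=0,\qquad(\rho_\varepsilon u'_\varepsilon(0),\phi)=(p,\phi).\end{gathered}\tag{1}$$
For $\sigma=Ae(u^0_\varepsilon)$ this is the system of [CD], with solid displacement $u_\varepsilon^0+u_\varepsilon$ and fluid velocity $u_\varepsilon'$. Galerkin's method gives a unique finite-energy solution, and
$$\sup_{t\ge0}\big(\|u_\varepsilon'\|^2+a(u_\varepsilon,u_\varepsilon)\big)+\int_0^\infty b(u_\varepsilon',u_\varepsilon')\,dt\le C\mathcal E^2,\qquad\mathcal E=\|\sigma\|+\|p\|+\|f\|_{L^1L^2}.\tag{2}$$

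### 1.2 The limit equation

Let $\mathcal X$ be the space of fields $\xi+e(w)$, with $\xi\in\mathbb S$ and $w\in H^1_{\rm per}(Y)^N$, that are trace-free in $O$. Let $\mathcal X_0$ be the subspace with mean $\xi=0$. Put
$$\mathfrak a(\eta,\eta')=\int_{Y^s}A\eta:\eta',\qquad\mathfrak b(\eta,\eta')=2\mu\int_O\eta:\eta'.$$
For $\operatorname{Re}z>0$, let $M_z\xi\in\mathcal X$ be the unique field of mean $\xi$ with $(\mathfrak a+z\mathfrak b)(M_z\xi,\cdot)=0$ on $\mathcal X_0$. Given $G\in L^2(\Omega\times Y^s;\mathbb S)$, define
$$A_z\xi:\xi'=(\mathfrak a+z\mathfrak b)(M_z\xi,M_z\xi'),\qquad G_z(x):\xi=\int_{Y^s}G(x,y):M_z\xi\,dy.$$
Section 2 shows that $A_z=A_\infty+\hat S(z)$ and $G_z/z=\hat{\mathcal G}(z)$. Here $A_\infty$ and $S$ are the tensors $A_h$ and $S$ of [CD]. We denote by $U=U[G,p,f]$ the solution of
$$\begin{gathered}\bar\rho U''-\operatorname{div}\big(A_\infty e(U)+S*e(U)+\mathcal G\big)=f,\\ U|_{\partial\Omega}=0,\qquad U(0)=0,\qquad\bar\rho U'(0)=p.\end{gathered}\tag{3}$$

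For $x\in Y_k$, $k\in K_\varepsilon$, define the unfolded stress and the corrected strain by
$$\mathcal T_\varepsilon\sigma(x,y)=\sigma(\varepsilon k+\varepsilon y),\qquad \mathcal C_zv(x)=\big(M_z\langle e(v)\rangle_{Y_k}\big)(x/\varepsilon),$$
where $\langle\cdot\rangle$ is the average. Both are zero for other $x$. If $G=\mathcal T_\varepsilon\sigma$, then $(G_z,e(v))=(\sigma,\mathcal C_zv)$. We write $\mathcal CU$ for the inverse Laplace transform of $\mathcal C_z\hat U(z)$.

Finally, let $\mathcal K$ be the space of $\xi\in\mathbb S$ for which there are a periodic $w$ and a constant $q$ with
$$\xi+e(w)=0\ \text{ in }O,\qquad\operatorname{div}\big(A(\xi+e(w))-q\chi_OI\big)=0\ \text{ on the torus}.\tag{4}$$
This is the overdetermined problem of [CD]. Its solutions are strains that dissipate no energy.

### 1.3 Previous results

The main theorem of [CD] is weak-$*$ convergence to (3) on each bounded time interval, with no rate. That paper also proves strict dissipativity of the kernel under the hypothesis $\mathcal K=\{0\}$, and verifies the hypothesis for a ball in an isotropic matrix. Memory effects were derived qualitatively for related models in [SP, FS, GM], and recently for elastic particles in a fluid in [CH].

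The quantitative results I know for such inclusions are static. They treat the Lamé–Stokes system with fixed shear modulus [W], rigid inclusions [LD], and elliptic systems uniformly in a real contrast [FJ2]. For undamped periodic wave equations the error bounds grow with time [Me], and in the whole space this growth is unavoidable [DS]. Long-time estimates are known when friction acts everywhere [CS]. In (1) the damping acts only on the strain rate inside disconnected inclusions, and the matrix is undamped.

### 1.4 New results

Call the cell $(A,O)$ *regular* if $\mathcal K$ contains no nonzero matrix $\alpha\odot n$. Put
$$m=2\ \text{ for a regular cell},\qquad m=6\ \text{ otherwise}.$$
By Proposition 5, the cell is regular **for every $O$ if $A$ is isotropic**, and for every $A$ if $O$ is a polyhedron.

**Theorem 1.** Let $\Omega$ be any bounded open set. Suppose that $\sigma_\varepsilon$ is bounded in $L^2$, and that $\mathcal T_\varepsilon\sigma_\varepsilon\rightharpoonup G$ and $p_\varepsilon\rightharpoonup p$ in $L^2$. Suppose that $f_\varepsilon\rightharpoonup f$ in $L^1(0,\infty;L^2)$, with $\sup_\varepsilon\int_T^\infty\|f_\varepsilon\|\,dt\to0$ as $T\to\infty$. Then
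$$\sup_{t\ge0}\big\|u_\varepsilon[\sigma_\varepsilon,p_\varepsilon,f_\varepsilon](t)-U[G,p,f](t)\big\|\to0.$$

In the next two theorems $\partial\Omega$ is $C^2$ and $0<\varepsilon\le\varepsilon_0$. The positive constants $\varepsilon_0,c,C$ depend only on $\Omega,O,A,\mu,\rho^s,\rho^l$.

**Theorem 2.** Let $u_\varepsilon=u_\varepsilon[\sigma,p,f]$ and $U=U[\mathcal T_\varepsilon\sigma,p,f]$.

(a) For all data,
$$\sup_{t\ge0}\|u_\varepsilon-U\|\le C\varepsilon^{1/m}\mathcal E.$$

(b) Let $\sigma=0$, $p=0$ and $f\in W^{m-1,1}(0,\infty;L^2)$, with $f^{(j)}(0)=0$ for $0\le j\le m-3$ (no condition if $m=2$). Then
$$\sup_{t\ge0}\|u_\varepsilon-U\|\le C\varepsilon\|f\|_{W^{m-1,1}L^2}.$$

(c) If $\sigma=0$, $p=0$ and $f\in W^{1,1}(0,\infty;L^2)$, then
$$\sup_{t\ge0}\big(\|u_\varepsilon'-U'\|+\|e(u_\varepsilon)-\mathcal CU\|_{L^2(\Omega^s)}\big)\le C\varepsilon^{1/m}\|f\|_{W^{1,1}L^2}.$$

(d) The rate in (b) is optimal for every cell: there are a fixed admissible $f$ and a time $t$ with $\liminf_{\varepsilon\to0}\varepsilon^{-1}\|u_\varepsilon(t)-U(t)\|>0$.

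**Theorem 3.** For a regular cell, the homogeneous equation in (1) has no nonzero solution $e^{zt}u(x)$ with
$$z\ne0,\qquad\operatorname{Re}z\ge-c,\qquad|\operatorname{Im}z|\le c/\varepsilon.$$

We do not claim that the exponents in (a) and (c) are optimal.

The main step is Proposition 8. It says that the dissipation in the inclusions controls the whole energy, for regular cells up to frequencies $c/\varepsilon$. Higher frequencies are handled by (2) alone.

Several tools are adapted from earlier work. The splitting in Section 2 parallels that for Neumann–Poincaré operators [BDT, FJ1], and Stieltjes representations such as (6) are classical for composites [GP]. Flux correctors and duality are standard in elliptic homogenization [Sh]. Lemma 11 is a variant of Ingham's Tauberian argument [ChS].

## 2. The cell problem

We use three facts, all invariant under scaling.

**(E1)** If $u\in H^1(Y)^N$ and $\operatorname{div}u=0$ in $O$, there is a divergence-free $\zeta\in H^1_0(O)^N$ with $\|e(u-\zeta)\|_{L^2(O)}\le C\|e(u)\|_{L^2(Y^s)}$.

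**(E2)** If $u\in H^1(O)^N$, there is $\phi\in H^1_0(Y)^N$ with $e(\phi)=e(u)$ in $O$ and $\|\nabla\phi\|_{L^2(Y)}\le C\|e(u)\|_{L^2(O)}$.

**(E3)** If $q\in L^2(O)$, there is $\phi\in H_0^1(Y)^N$ with $\operatorname{div}\phi=q$ in $O$ and $\|\nabla\phi\|_{L^2(Y)}\le C\|q\|_{L^2(O)}$.

For (E1), subtract a rigid motion, apply Korn's inequality in $Y^s$, and extend into $O$. The flux through $\partial O$ is zero, so Bogovskii's operator removes the divergence of the extension. For (E2), apply Korn's inequality in $O$, extend, and cut off. For (E3), extend $q$ with mean zero and apply Bogovskii's operator in $Y$.

Let $\mathcal Z$ and $\mathcal R$ consist of the fields in $\mathcal X_0$ that vanish in $Y^s$ and in $O$, respectively. Let $\mathcal H$ be the $(\mathfrak a+\mathfrak b)$-orthogonal complement of $\mathcal Z\oplus\mathcal R$ in $\mathcal X_0$. These three spaces are mutually orthogonal for $\mathfrak a$ and for $\mathfrak b$ separately.

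An element $h\in\mathcal H$ therefore minimizes $\mathfrak b$ on $h+\mathcal Z$ and $\mathfrak a$ on $h+\mathcal R$. By (E1) and (E2), $\mathfrak a$ and $\mathfrak b$ are equivalent on $\mathcal H$. Thus $\mathfrak a=\mathfrak b(L\cdot,\cdot)$ there, where $L$ is self-adjoint on the Hilbert space $(\mathcal H,\mathfrak b)$, with spectrum in some $[\lambda_-,\lambda_+]\subset(0,\infty)$.

Let $M_\infty\xi$ minimize $\mathfrak a$ among the fields in $\mathcal X$ that have mean $\xi$ and vanish in $O$. Such fields exist by (E2). Define $A_\infty$ and $B:\mathbb S\to\mathcal H$ by
$$A_\infty\xi:\xi'=\mathfrak a(M_\infty\xi,M_\infty\xi'),\qquad\mathfrak b(B\xi,h)=\mathfrak a(M_\infty\xi,h)\quad(h\in\mathcal H).$$
Testing on $\mathcal Z$, $\mathcal R$ and $\mathcal H$, and then against $M_\infty\xi'$, gives
$$M_z=M_\infty-(L+z)^{-1}B,\qquad A_z=A_\infty-B^*(L+z)^{-1}B.\tag{5}$$
These formulas continue $M_z$ and $A_z$ to $\operatorname{Re}z>-\lambda_-$. They also give
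$$S(t)=-B^*e^{-tL}B,\qquad\mathcal G(t):\xi=\int_{Y^s}G:\Big(M_\infty\xi-\int_0^te^{-sL}B\xi\,ds\Big)dy.$$
By the spectral theorem,
$$A_z=A_0+\int_{[\lambda_-,\lambda_+]}\frac z{z+\lambda}\,d\nu(\lambda),\tag{6}$$
where $\nu$ is a positive semidefinite matrix measure of total mass $B^*L^{-1}B$.

By (E1), the mean of any $\eta\in\mathcal X$ is bounded by $C\|\eta\|_{L^2(Y^s)}$. Hence $A_0\xi:\xi=\mathfrak a(M_0\xi,M_0\xi)\ge c|\xi|^2$.

Let $\Pi$ be the orthogonal projection of $\mathbb S$ onto $(\ker B)^\perp$.

**Lemma 4.** If $\gamma\in(0,\frac14)$ is small, then on $D=\{\operatorname{Re}z>-3\gamma\}$
$$\operatorname{Re}(A_z\xi:\bar\xi)\ge c|\xi|^2,\qquad|A_z-A_\infty|\le\frac C{1+|z|},\qquad\|M_z\xi\|_{L^2(Y)}\le C|\xi|.$$
There is a pressure $q\in L^2(O)$, linear in $\xi$, such that
$$Q_z\xi=\chi_{Y^s}AM_z\xi+\chi_O(2\mu zM_z\xi-qI)$$
is divergence-free on the torus, has mean $A_z\xi$, and satisfies $\|Q_z\xi\|_{L^2(Y)}\le C|\xi|$.

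Moreover $\operatorname{Re}(\bar zA_z\xi:\bar\xi)\ge0$ for $\operatorname{Re}z\ge0$. For $z=i\omega$ with $|\omega|\ge\gamma$,
$$\operatorname{Re}(\bar zA_z\xi:\bar\xi)\ge c|\Pi\xi|^2,\qquad|z|\,\|M_z\xi\|_{L^2(O)}\ge c|\Pi\xi|.\tag{7}$$

*Proof.* The assertions on $A_z$ and $M_z$ follow from (5) and (6). We use that $\operatorname{Re}\frac z{z+\lambda}\ge-C\gamma$ on $D$, and that $M_z\xi=-(L+z)^{-1}B\xi$ in $O$.

The last identity also shows that the functional $\phi\mapsto(\mathfrak a+z\mathfrak b)(M_z\xi,e(\phi))$ has norm at most $C|\xi|$ on $H^1_{\rm per}$. It vanishes when $\operatorname{div}\phi=0$ in $O$. By (E3) it equals $\int_Oq\operatorname{div}\phi$, with $\|q\|_{L^2(O)}\le C|\xi|$. Finally,
$$\int_YQ_z\xi:\xi'=\int_YQ_z\xi:M_\infty\xi'=A_z\xi:\xi'.\qquad∎$$

Equation (3) is well posed. Indeed, if $\xi(0)=0$ and $h'+Lh=L^{-1/2}B\xi'$ with $h(0)=0$, then $A_\infty\xi+S*\xi=A_0\xi+B^*L^{-1/2}h$. Therefore
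$$(A_\infty\xi+S*\xi):\xi'=\tfrac12\tfrac d{dt}\big(A_0\xi:\xi+\mathfrak b(h,h)\big)+\mathfrak b(Lh,h).$$
Integrate the term $(\mathcal G,e(U'))$ by parts in time, using $\|\mathcal G'(t)\|\le Ce^{-\lambda_-t}\|G\|_{L^2}$. Galerkin's method then gives a solution with
$$\sup_{t\ge0}(\|U'\|+\|U\|_1)\le C(\|G\|_{L^2}+\|p\|+\|f\|_{L^1L^2}).\tag{8}$$
Uniqueness follows from the same identity, applied to the time primitive of a solution with zero data.

**Proposition 5.**

1. $\ker B=\mathcal K$, and $\dim\mathcal K\le1$.
2. Let $A$ be isotropic, and let $\varphi$ be periodic with $\Delta\varphi=\chi_O-|O|$. Then $\mathcal K\neq\{0\}$ if and only if $\nabla^2\varphi$ is constant in $O$. In either case the cell is regular.
3. If $\partial O$ contains a relatively open piece of a hyperplane, then $\mathcal K=\{0\}$.

*Proof.* 1. We have $B\xi=0$ exactly when $M_\infty\xi$ is $\mathfrak a$-orthogonal to $\mathcal X_0$. In that case $Q_z\xi=-qI$ in $O$, so $q$ is constant and (4) holds. Conversely, a solution $\xi+e(w)$ of (4) is $\mathfrak a$-orthogonal to $\mathcal X_0$. It therefore equals $M_\infty\xi$, and $B\xi=0$.

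Let $w_1$ be periodic with $\operatorname{div}Ae(w_1)=\nabla\chi_O$. Then (4) forces $e(w)=q\,e(w_1)$. So $\mathcal K$ is spanned by $e(w_1)|_O$ if that field is constant, and is trivial otherwise.

2. Here $w_1$ is a nonzero multiple of $\nabla\varphi$. For a unit vector $n$,
$$\int_O\partial_n^2\varphi=\int_Y\Delta\varphi\,\partial_n^2\varphi=\int_Y|\nabla\partial_n\varphi|^2>0,$$
because $\partial_n\chi_O\neq0$. A constant Hessian in $O$ is thus positive definite, whereas $\alpha\odot n$ is never definite.

3. Given a solution of (4), subtract a rigid motion from $\xi y+w$ to get a field $v$ vanishing in $O$. Let the flat piece have normal $n$ and contain $y_0$. Choose $\alpha$ with $A(\alpha\odot n)n=-qn$.

The field $v-(n\cdot(y-y_0))\alpha$ on $Y^s$ has zero displacement and traction on the flat piece. Its extension by zero across that piece solves the elasticity system locally. By analyticity it vanishes in $Y^s$. Since $v=0$ on all of $\partial O$, we get $\alpha=0$, and then $\xi=0$. ∎

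The planar Vigdergauz inclusions have constant $\nabla^2\varphi$ [GK, LJL]. So the hypothesis $\mathcal K=\{0\}$ of [CD] can fail even for isotropic $A$. Our theorems cover those cells, with $m=2$.

## 3. A Korn inequality and the resolvents

Put $\ell=m/2-1$, so that $\ell\in\{0,2\}$.

**Lemma 6.** In any bounded open set, $\|v\|_{-1}\le C\|\Pi e(v)\|$ for $v\in H^1_0(\Omega)^N$. If also $v\in H^2$, then for all $\tau>0$
$$\|v\|_1\le C\big(\tau^\ell\|\Pi e(v)\|+\tau^{-1}\|v\|_2\big).\tag{9}$$

*Proof.* Extend $v$ by zero. For a regular cell, compactness gives $|\Pi(\alpha\odot n)|\ge c|\alpha||n|$ for real $\alpha,n$, and hence also for complex $\alpha$. Plancherel's theorem yields $\|v\|_1\le C\|\Pi e(v)\|$.

Otherwise $\mathcal K=\mathbb R\,\alpha\odot n$. The substitution $v\mapsto P^Tv(P\,\cdot)$ changes $e(v)$ into $P^Te(v)P$. So we may assume that $\mathcal K$ is spanned by $e_1\odot e_2$ or by $e_1\odot e_1$.

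In the first case $\Pi e(v)$ controls every $\partial_iv_i$, and Poincaré's inequality in one variable bounds $\|v\|$. In the second case the same argument bounds $\|v_i\|$ for $i\ge2$. Consequently $\partial_2v_1=2e_{12}(v)-\partial_1v_2$ is bounded in $H^{-1}(\mathbb R^N)$ by $C\|\Pi e(v)\|$. Fix a cutoff $\vartheta$ equal to $1$ near $\overline\Omega$. For $\psi\in C_c^\infty(\Omega)$,
$$|(v_1,\psi)|=\Big|\int\partial_2v_1\;\vartheta\int_{-\infty}^{x_2}\psi\Big|\le C\|\Pi e(v)\|\,\|\psi\|_1.$$
This proves the first claim.

The inequalities $\|v\|^2\le\|v\|_{-1}\|v\|_1$ and $\|v\|_1^2\le C\|v\|\|v\|_2$ give $\|v\|_1\le C\|v\|_{-1}^{1/3}\|v\|_2^{2/3}$. Young's inequality gives (9). ∎

Write $c_z=a+zb$. For $f=0$ and $\operatorname{Re}z>0$, the function $u=\hat u_\varepsilon(z)$ solves
$$z^2(\rho_\varepsilon u,\phi)+c_z(u,\phi)=\Phi_z(\phi):=(p,\phi)-z^{-1}(\sigma,e(\phi)),\qquad\phi\in V_\varepsilon.\tag{10}$$
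For general $f$, replace $p$ by $p+\hat f(z)$.

Split $V_\varepsilon=Z\oplus W$, where $Z$ consists of the fields vanishing in $\Omega^s$ and $W$ is its $(a+b)$-orthogonal complement. The form $c_z$ is block diagonal and equals $zb$ on $Z$. On $W$, (E1) gives $b\le Ca$. Hence, for small $\gamma$, $\operatorname{Re}c_z(u,\bar u)\ge c\|u\|_1^2$ for $u\in W$ and $z\in D$. The solution operator $V_\varepsilon'\to V_\varepsilon$ of $c_z$ is therefore
$$T(z)=T_W(z)+z^{-1}T_Z,\qquad\|T_W(z)\|+\|T_Z\|\le C,\tag{11}$$
uniformly in $\varepsilon$, with $T_W$ holomorphic in $D$.

Equation (10) reads $(I+z^2T(z)\rho_\varepsilon)u=T(z)\Phi_z$. We record three facts.

- The operator $z^2T(z)\rho_\varepsilon$ is compact and holomorphic in $D$. For small $\gamma$, its norm is at most $\frac12$ on $|z|\le2\gamma$.
- The function $zT(z)\Phi_z$ is holomorphic at $0$, because $(\sigma,e(\cdot))$ vanishes on $Z$.
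- Uniqueness holds for $\operatorname{Re}z>0$, by testing with $\overline{zu}$.

By the Fredholm alternative, $z\hat u_\varepsilon(z)$ continues holomorphically to $|z|<2\gamma$. It also continues across each point $i\omega\ne0$ at which uniqueness holds for (10).

Let $R(z):H^{-1}\to H^1_0$ be the inverse of $z^2\bar\rho-\operatorname{div}A_ze(\cdot)$. For small $\gamma$ it exists on $|z|\le2\gamma$, by a Neumann series. We now fix $\gamma$, independently of $\varepsilon$.

The inverse also exists at all other points of $\operatorname{Re}z\ge0$. Indeed, test the equation of a null vector $w$ with $\overline{zw}$. Lemma 4 gives $w=0$ or $\Pi e(w)=0$, and Lemma 6 then gives $w=0$. The Fredholm alternative applies again. Thus $R$ is holomorphic near all these points, and
$$\hat U(z)=R(z)\big(p+\hat f(z)+z^{-1}\operatorname{div}G_z\big).\tag{12}$$

For $\Lambda\ge1$ put
$$\Gamma_\Lambda=\{|z|=\gamma\}\cup\{i\omega:\gamma\le|\omega|\le\Lambda\}.$$
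The symbol $\int_\Lambda$ denotes integration in $\omega$ over $\gamma\le|\omega|\le\Lambda$, with $z=i\omega$.

## 4. A two-scale expansion that preserves incompressibility

In Sections 4 and 5, $\partial\Omega$ is $C^2$ and $\varepsilon$ is small. Put
$$\Sigma=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<5\sqrt N\varepsilon\},\qquad[v]=\|\nabla v\|_{L^2(\Sigma)}.$$
For $v\in H^2\cap H^1_0$, integration along normals gives
$$\begin{gathered}\|v\|_{L^2(\Sigma)}\le C\varepsilon[v],\qquad[v]^2\le C\varepsilon\|v\|_1\|v\|_2,\\ [v]^2\le C\varepsilon\|\nabla v\|^2_{L^2(\partial\Omega)}+C\varepsilon^2\|v\|_2^2.\end{gathered}\tag{13}$$
The same holds for any layer of width $O(\varepsilon)$.

Let $\theta$ be $\chi_Y$ mollified at a scale smaller than $\operatorname{dist}(O,\partial Y)$. The functions $\theta_k=\theta(\cdot/\varepsilon-k)$ form a nonnegative partition of unity, and $\theta_k=1$ on $\varepsilon(k+O)$.

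Put $Y_k^*=\varepsilon(k+3Y)$ and $I_\varepsilon=\{k:Y_k^*\subset\Omega\}$. For $k\in I_\varepsilon$, let $P_k$ be the affine map with the same mean and mean gradient as $v$ on $Y_k$. For other $k$ let $P_k=0$. Put $\xi_k=e(P_k)$, and let $\Xi=\xi_k$ on $Y_k$. Write $M_z\xi=\xi+e(N_z\xi)$, with $N_z\xi$ periodic of mean zero. Define
$$v_k=P_k+\varepsilon(N_z\xi_k)(\cdot/\varepsilon),\qquad Jv=J_zv=\sum_k\theta_kv_k.$$
In the $k$-th inclusion, $Jv=v_k$. Hence $Jv\in V_\varepsilon$, and
$$e(Jv)=M_z(\cdot/\varepsilon)\Xi\quad\text{in }\Omega^l.\tag{14}$$
Because (14) is exact, the large coefficient $z$ in $c_z$ never multiplies an error term.

**Lemma 7.** Uniformly for $z\in D$, $v\in H^2\cap H_0^1$ and $\phi\in V_\varepsilon$,
$$\varepsilon^{-1}\|Jv-v\|+\|Jv\|_1\le C\|v\|_1,\tag{15}$$
$$\|e(v)-\Xi\|+\|e(Jv)-\mathcal C_zv\|\le C(\varepsilon\|v\|_2+[v]),\tag{16}$$
$$|c_z(Jv,\phi)-(A_ze(v),e(\phi))|\le C\big(\varepsilon\|v\|_2\|\phi\|_1+[v][\phi]\big),\tag{17}$$
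and $[Jv]^2\le C\varepsilon\|v\|_1\|v\|_2$. In an arbitrary bounded open set, (15)–(17) hold for every $v\in C_c^\infty(\Omega)^N$ that vanishes in $\Sigma$.

*Proof.* Extend $v$ by zero. Write $k\sim j$ if $|k-j|_\infty\le1$, and set
$$d_j=\sum_{k\sim j}\big(\varepsilon^{-1}\|v-P_k\|_{L^2(Y_j)}+\|\nabla(v-P_k)\|_{L^2(Y_j)}\big).$$
Call $j$ *inner* if all $k\sim j$ lie in $I_\varepsilon$. For inner $j$, Poincaré's inequality gives
$$d_j\le C\min\big(\|\nabla v\|_{L^2(Y_j^*)},\ \varepsilon\|\nabla^2v\|_{L^2(Y_j^*)}\big).$$
For other $j$ we have $Y_j^*\cap\Omega\subset\Sigma$ and $d_j\le C(\varepsilon^{-1}\|v\|_{L^2(Y_j^*)}+\|\nabla v\|_{L^2(Y_j^*)})$. By (13), the squares of these $d_j$ sum to at most $C[v]^2$. They vanish if $v=0$ in $\Sigma$, and then no boundary regularity is needed.

Call a field $r$ a *remainder* if $\|r\|_{L^2(Y_j)}\le Cd_j$ for all $j$. A remainder satisfies
$$|(r,\psi)|\le C\varepsilon\|v\|_2\|\psi\|+C[v]\,\|\psi\|_{L^2(\Sigma)}.\tag{18}$$

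On $Y_j$ we have $Jv-v_j=\sum_{k\sim j}\theta_k(v_k-v_j)$. Since $\|N_z\xi\|_{H^1(Y)}\le C|\xi|$, it follows that
$$\varepsilon^{-1}\|Jv-v_j\|_{L^2(Y_j)}+\|\nabla(Jv-v_j)\|_{L^2(Y_j)}\le Cd_j.$$
Also $\varepsilon^{-1}\|v_j-P_j\|_{L^2(Y_j)}+\|\nabla v_j\|_{L^2(Y_j)}\le C\|\nabla v\|_{L^2(Y_j)}$. Summing squares over all cells gives (15). Summing over the cells that meet $\Sigma$, and using (13) in a wider layer, bounds $[Jv]$.

The fields $e(v)-\Xi$ and $r=e(Jv)-M_z(\cdot/\varepsilon)\Xi$ are remainders. So is $\mathcal C_zv-M_z(\cdot/\varepsilon)\Xi$, which is supported in cells with $P_j=0$. This proves (16).

By (14), and since $\operatorname{div}\phi=0$ in $\Omega^l$,
$$c_z(Jv,\phi)=(Q_z(\cdot/\varepsilon)\Xi+Ar,e(\phi)).$$
It remains to estimate $(H(\cdot/\varepsilon)\Xi,\nabla\phi)$, where $H=Q_z-A_z$.

Let $\tilde\Xi=\sum\theta_k\xi_k\in C_c^\infty(\Omega)$. On $Y_j$ we have the pointwise bound
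$$|\tilde\Xi-\Xi|+\varepsilon|\nabla\tilde\Xi|\le C\varepsilon^{-N/2}d_j.$$
In particular $H(\cdot/\varepsilon)(\Xi-\tilde\Xi)$ is a remainder.

Solve $\Delta g_{ij}=(H\xi)_{ij}$ on the torus and put $\Psi_{ijl}\xi=\partial_lg_{ij}-\partial_jg_{il}$. Then $\Psi$ is skew in $j,l$ and bounded in $H^1(Y)$, uniformly in $z$. Since $H\xi$ is divergence-free, $\partial_l\Psi_{ijl}\xi=(H\xi)_{ij}$. Therefore
$$(H(\cdot/\varepsilon)\tilde\Xi,\nabla\phi)=-\varepsilon\int_\Omega\Psi_{ijl}(x/\varepsilon)\,\partial_l\tilde\Xi\;\partial_j\phi_i.$$
The right side pairs a remainder with $\nabla\phi$. Now (18) gives (17). ∎

## 5. The dissipation controls the energy

For a solution $u$ of (10), put
$$\kappa=\frac{\|p\|+\|\sigma\|}{|z|},\qquad X=|z|^\ell\big(|z|\,\|e(u)\|_{L^2(\Omega^l)}+\kappa\big).$$

**Proposition 8.** There is $c_0\in(0,1]$ with the following property. If $\varepsilon\Lambda^{m-1}\le c_0$, then (10) is uniquely solvable for $z\in\Gamma_\Lambda$, and
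$$\|u\|_1+|z|\|u\|+\kappa\le CX,\qquad[u]\le C(\varepsilon|z|)^{1/2}X+C\|\sigma\|/|z|,\tag{19}$$
$$\int_\Lambda|z|^{-2\ell}X^2\le C(\|p\|+\|\sigma\|)^2.\tag{20}$$
The constants do not depend on $\varepsilon$ or $\Lambda$.

*Proof.* Let $u$ be any solution. Define $v\in H^1_0$ by the *static* homogenized problem
$$-\operatorname{div}A_ze(v)=p-z^2\rho_\varepsilon u,$$
and put $E=\|u\|_1+|z|\|u\|+\|v\|_1+\kappa$. The tensors $A_z$ are uniformly bounded and coercive, so $H^2$ regularity gives $\|v\|_2\le C|z|E$. Since $\varepsilon|z|\le1$, (13) gives
$$\delta:=\varepsilon\|v\|_2+[v]+\|\sigma\|/|z|\le C(\varepsilon|z|)^{1/2}E+\|\sigma\|/|z|.\tag{21}$$

Let $d=u-Jv$. By (10) and (17), $|c_z(d,\phi)|\le C\delta\|\phi\|_1$. Then (11) gives $\|d\|_1\le C\delta$. By Lemma 7,
$$\|u\|_1\le C(\|v\|_1+\delta),\qquad[u]\le C(\varepsilon|z|)^{1/2}E+C\|\sigma\|/|z|.$$
So (19) follows once we show $E\le CX$. On $|z|=\gamma$, the Neumann series of Section 3 gives $E\le C\kappa$. Assume from now on that $z=i\omega$.

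Apply (E2) in each cell to obtain $\phi\in V_\varepsilon$ with $e(\phi)=\overline{e(d)}$ in $\Omega^l$ and $\|\phi\|_1\le C\|e(d)\|_{L^2(\Omega^l)}$. From $zb(d,\phi)=c_z(d,\phi)-a(d,\phi)$ we get the stronger bound
$$|z|\,\|e(d)\|_{L^2(\Omega^l)}\le C\delta.$$
Together with (16), (7) and (14), this yields
$$\|\Pi e(v)\|\le C|z|\,\|e(Jv)\|_{L^2(\Omega^l)}+C\delta\le C|z|\,\|e(u)\|_{L^2(\Omega^l)}+C\delta.\tag{22}$$

Take $\phi=\bar u$ in (10), and note that $|\Phi_z(\bar u)|\le\kappa(|z|\|u\|+\|u\|_1)$. The real part gives $|z|\|u\|\le C(\|u\|_1+\kappa)$. Hence $E\le C(\|v\|_1+\delta+\kappa)$.

Apply (9) with $\tau=C_1|z|$. Since $\tau^{-1}\|v\|_2\le CE/C_1$, this term is absorbed for a large fixed $C_1$. By (21) and (22),
$$E\le CX+C|z|^\ell(\varepsilon|z|)^{1/2}E\le CX+Cc_0^{1/2}E.$$
A small $c_0$ gives (19).

The imaginary part of the same identity gives
$$|z|\,b(u,\bar u)\le C\kappa X.\tag{23}$$
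For zero data this forces $X=0$, and so $u=0$. Unique solvability and the continuation of $\hat u_\varepsilon$ follow from Section 3.

Finally, $ze(u)|_{\Omega^l}$ is the Laplace transform of $e(u_\varepsilon')|_{\Omega^l}$, where $u_\varepsilon=u_\varepsilon[\sigma,p,0]$. Apply Plancherel's theorem on $\operatorname{Re}z=s$, use (2), and let $s\downarrow0$. Together with $\int_\Lambda|z|^{-2}\le C$, this gives (20). ∎

**Proof of Theorem 3.** Here $\ell=0$; take $\Lambda=c_0/\varepsilon$. At $z_0=i\omega\in\Gamma_\Lambda$, (23) gives $X^2\le C(|z_0|\kappa X+\kappa^2)$. So every solution $u_0$ of (10) at $z_0$ satisfies
$$\|u_0\|_1+|z_0|\|u_0\|\le C(\|p\|+\|\sigma\|).$$
Let $u$ solve (10) with zero data at $z=z_0-s$, where $0\le s\le\gamma/2$. Then $u_0=zu/z_0$ solves (10) at $z_0$, with $p=sz\rho_\varepsilon u$ and $\sigma=s\chi_{\Omega^s}Ae(u)$. Thus
$$\|u\|_1+|z|\|u\|\le Cs(\|u\|_1+|z|\|u\|),$$
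and $u=0$ if $s$ is small. The cases $0<|z|\le2\gamma$ and $\operatorname{Re}z>0$ were treated in Section 3. ∎

We next prove the corresponding bounds for the homogenized problem. Fix a real $g\in L^2(\Omega)^N$ with $\|g\|=1$, and put
$$w=R(z)g,\qquad X_0=|z|^\ell\big(\|\Pi e(w)\|+|z|^{-1}\big).$$

**Lemma 9.** For $\Lambda=\varepsilon^{-1/m}$ and $z\in\Gamma_\Lambda$,
$$\|w\|_1+|z|\|w\|+|z|^{-1}\|w\|_2\le CX_0,\qquad[w]\le C(\varepsilon|z|)^{1/2}X_0,\tag{24}$$
$$\int_\Lambda|z|^{-2\ell}X_0^2\le C,\qquad\int_\Lambda\frac{[w]}{|z|}\le C\varepsilon^{1/m}.\tag{25}$$

*Proof.* On the circle, $\|w\|_2\le C\le CX_0$. On the axis, testing with $\bar w$ gives $|z|\|w\|\le C(\|w\|_1+|z|^{-1})$. By $H^2$ regularity, $|z|^{-1}\|w\|_2$ obeys the same bound. Now (9) with $\tau=C_1|z|$, followed by (13), gives (24).

The function
$$\Theta(z)=\operatorname{Re}(g,zw)=\bar\rho|z|^2\|w\|^2\operatorname{Re}z+\operatorname{Re}\big(\bar zA_ze(w),\overline{e(w)}\big)$$
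is harmonic and nonnegative in $\operatorname{Re}z>0$, and continuous up to the axis. For real $s>0$ we have $\|R(s)g\|\le1/(\bar\rho s^2)$. The Poisson representation of nonnegative harmonic functions therefore gives
$$\frac1\pi\int_{\mathbb R}\frac{s^2\,\Theta(i\omega)}{s^2+\omega^2}\,d\omega\le s\Theta(s)\le\frac1{\bar\rho}.$$
Letting $s\to\infty$ gives $\int\Theta(i\omega)\,d\omega\le C$. By (7), $\|\Pi e(w)\|^2\le C\Theta(i\omega)$ for $|\omega|\ge\gamma$. This proves the first bound in (25).

If $\ell=2$, then (24) and the Cauchy–Schwarz inequality give
$$\int_\Lambda[w]/|z|\le C\varepsilon^{1/2}\Lambda^2=C\varepsilon^{1/6}.$$

Let $\ell=0$. On the axis, $\|\Pi e(w)\|^2\le C\Theta\le CX_0$, so $X_0\le C$. Write
$$-\operatorname{div}A_\infty e(w)-\omega^2\bar\rho w=g+\operatorname{div}\big((A_z-A_\infty)e(w)\big).$$
By Lemma 4 and (24), the right side is bounded in $L^2$.

We use Rellich's identity. Multiply by $(\mathbf n\cdot\nabla)\bar w$, where $\mathbf n\in C^1(\overline\Omega)^N$ extends the outer normal, integrate, and take real parts. Since $\nabla w=\partial_{\mathbf n}w\otimes\mathbf n$ on $\partial\Omega$, we obtain
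$$c\|\nabla w\|^2_{L^2(\partial\Omega)}\le\tfrac12\int_{\partial\Omega}A_\infty e(w):\overline{e(w)}\le C(\|w\|_1^2+\omega^2\|w\|^2+\|w\|_1)\le CX_0.$$
By (13), $[w]\le C(\varepsilon X_0)^{1/2}+C\varepsilon|z|X_0$. Hölder's inequality and $\int_\Lambda X_0^2\le C$ now give
$$\int_\Lambda[w]/|z|\le C(\varepsilon^{1/2}+\varepsilon\Lambda^{1/2})\le C\varepsilon^{1/2}.\qquad∎$$

For $\Lambda=\varepsilon^{-1/m}$ we have $\varepsilon\Lambda^{m-1}=\varepsilon^{1/m}$. So Proposition 8 applies once $\varepsilon_0\le c_0^m$.

**Lemma 10.** Let $f=0$, $G=\mathcal T_\varepsilon\sigma$ and $\Lambda=\varepsilon^{-1/m}$. On $\Gamma_\Lambda$,
$$|(g,\hat u_\varepsilon-\hat U)|\le C\varepsilon|z|XX_0+C\|\sigma\|\,[w]/|z|.\tag{26}$$

*Proof.* Write $u=\hat u_\varepsilon(z)$. By (12) and the symmetry of $A_z$,
$$(g,\hat U)=(p,w)-z^{-1}(\sigma,\mathcal C_zw).$$
Test the equation of $w$ with $u$, and test (10) with $Jw$. This gives
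$$\begin{aligned}(g,u-\hat U)={}&z^2(\bar\rho w-\rho_\varepsilon Jw,u)+\big\{(A_ze(w),e(u))-c_z(Jw,u)\big\}\\&+(p,Jw-w)-z^{-1}(\sigma,e(Jw)-\mathcal C_zw).\end{aligned}$$
Poincaré's inequality in the cells and in $\Sigma$ gives $|\int(\rho_\varepsilon-\bar\rho)\psi|\le C\varepsilon\|\nabla\psi\|_{L^1}$ for $\psi\in W_0^{1,1}(\Omega)$. Use this with $\psi=w\cdot u$, together with (15)–(17). The four terms are bounded by constants times
$$\varepsilon|z|^2(\|w\|_1\|u\|+\|w\|\|u\|_1),\qquad\varepsilon\|w\|_2\|u\|_1+[w][u],$$
$$\varepsilon\|p\|\|w\|_1,\qquad|z|^{-1}\|\sigma\|(\varepsilon\|w\|_2+[w]).$$
Inserting (19) and (24) gives (26). ∎

## 6. Return to the time domain

**Lemma 11.** Let $h:\mathbb R\to\mathbb C$ be continuous and vanish for $t\le0$. Suppose that its distributional derivative $h^{(j)}$ is bounded, for some $j\ge1$. Suppose also that $z\hat h(z)$ continues holomorphically to a neighbourhood of $\{|z|\le\gamma\}\cup i[-\Lambda,\Lambda]$. Then
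$$\sup|h|\le C_{j,\gamma}\Big(\Lambda^{-j}\|h^{(j)}\|_\infty+\max_{|z|=\gamma}|\hat h|+\int_\Lambda|\hat h|\Big).$$

*Proof.* Choose a Schwartz function $\psi$ whose Fourier transform $\mathcal F\psi$ is supported in $[-1,1]$ and equals $1$ near $0$. Put $\psi_\Lambda=\Lambda\psi(\Lambda\,\cdot)$. Taylor's formula gives
$$|h-h*\psi_\Lambda|\le C\Lambda^{-j}\|h^{(j)}\|_\infty.$$

Let $M=\max_{|z|=\gamma}|\hat h|$, and let $r$ be the residue of $\hat h$ at $0$, so that $|r|\le\gamma M$. Put $h_1=h-r(1-e^{-t})\chi_{t>0}$. Then $|(h-h_1)*\psi_\Lambda|\le CM$.

The transform $\hat h_1=\hat h-r/(z(1+z))$ is holomorphic on the disc. By the maximum principle it is bounded there by $CM$. Apply Fourier inversion to $(e^{-st}h_1)*\psi_\Lambda$ and let $s\downarrow0$. Since $h_1$ grows at most polynomially, we obtain
$$h_1*\psi_\Lambda(t)=\frac1{2\pi}\int_{-\Lambda}^\Lambda e^{i\omega t}\,\hat h_1(i\omega)\,\mathcal F\psi(\omega/\Lambda)\,d\omega.$$
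This is bounded by $C(M+\int_\Lambda|\hat h|)$. ∎

### Proof of Theorem 2

**(a)** First let $f=0$. Put $h(t)=(g,u_\varepsilon(t)-U(t))$, extended by zero, and $\Lambda=\varepsilon^{-1/m}$. By (2) and (8), $|h'|\le C\mathcal E$. Section 3 and Proposition 8 provide the continuation required in Lemma 11.

On $|z|=\gamma$ we have $X\le C\mathcal E$ and $X_0\le C$. So (26) gives $|\hat h|\le C\varepsilon\mathcal E+C\varepsilon^{1/2}\|\sigma\|$ there.

On the axis, (20) and (25) give
$$\int_\Lambda|z|^{-2\ell}XX_0\le C\mathcal E.\tag{27}$$
Since $1+2\ell=m-1$, (26) yields
$$\int_\Lambda|\hat h|\le C(\varepsilon\Lambda^{m-1}+\varepsilon^{1/m})\mathcal E\le C\varepsilon^{1/m}\mathcal E.$$
Lemma 11 with $j=1$ gives $\sup|h|\le C\varepsilon^{1/m}\mathcal E$. Taking the supremum over $g$ proves (a) for $f=0$.

Let $\Delta(t)p=u_\varepsilon[0,p,0](t)-U[0,p,0](t)$. By Duhamel's formula, a force contributes $\Delta*f$ to the error. This is bounded by $C\varepsilon^{1/m}\|f\|_{L^1L^2}$.

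**(b)** Let $\beta(t)=t^{m-2}e^{-t}\chi_{t>0}/(m-2)!$, so that $\hat\beta=(1+z)^{1-m}$. The hypotheses on $f$ give
$$f=\beta f^{(m-2)}(0)+\beta*(1+\partial_t)^{m-1}f.$$
It therefore suffices to show that $\sup_t\|(\beta*\Delta)(t)p\|\le C\varepsilon\|p\|$.

Take $h$ as in (a), with $\sigma=0$ and $f=0$. We apply Lemma 11 to $\beta*h$ with $j=m$. The derivative $\beta^{(m-1)}$ is a finite measure, so $\|(\beta*h)^{(m)}\|_\infty\le C\|p\|$. Also $\Lambda^{-m}=\varepsilon$. On the circle, $|\hat\beta\hat h|\le C\varepsilon\|p\|$. On the axis, (26) and (27) give
$$\int_\Lambda|\hat\beta\hat h|\le C\varepsilon\int_\Lambda|z|^{-2\ell}XX_0\le C\varepsilon\|p\|.$$
This proves (b).

**(c)** The velocities solve (1) and (3) with data $[0,f(0),f']$, so (a) applies to them.

For the strain, take any $\sigma_1\in L^2(\Omega^s;\mathbb S)$. Put $u_1=u_\varepsilon[\sigma_1,0,0]$ and $U_1=U[\mathcal T_\varepsilon\sigma_1,0,0]$. Both resolvent problems are symmetric, so for $\operatorname{Re}z>0$
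$$(\sigma_1,e(\hat u_\varepsilon))=-(z\hat f,\hat u_1),\qquad(\sigma_1,\mathcal C_z\hat U)=-(z\hat f,\hat U_1).$$
Subtracting and inverting the Laplace transform gives
$$(\sigma_1,e(u_\varepsilon)-\mathcal CU)(t)=-\big(f(0),(u_1-U_1)(t)\big)-\int_0^t\big(f'(s),(u_1-U_1)(t-s)\big)ds.$$
By (a), the right side is bounded by $C\varepsilon^{1/m}\|\sigma_1\|\|f\|_{W^{1,1}L^2}$. Since $\sigma_1$ is arbitrary, (c) follows.

**(d)** Choose $U\in C_c^\infty((0,\infty)\times\Omega)^N$ and a time $t$ with $\varphi=\operatorname{div}U(t)\not\equiv0$. Define $f$ by (3) with $\mathcal G=0$. This force vanishes near time $0$ and decays exponentially with all its derivatives, so it is admissible in (b).

Take $\psi\in C_c^\infty(O)$ with $\int\psi=1$, extended periodically. For small $\varepsilon$, the function $\varphi\psi(\cdot/\varepsilon)$ is supported in $\Omega^l$, where $\operatorname{div}u_\varepsilon=0$. Hence
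$$\int_\Omega\varphi^2\psi(x/\varepsilon)\,dx=\big(\varphi\psi(\cdot/\varepsilon),\operatorname{div}(U-u_\varepsilon)(t)\big)\le C_{\varphi,\psi}\,\varepsilon^{-1}\|U(t)-u_\varepsilon(t)\|.$$
The left side tends to $\|\varphi\|^2>0$. ∎

### Proof of Theorem 1

Now $\Omega$ is any bounded open set. By (2), (8) and the tail assumption, we may suppose that all forces vanish for $t>T$. Their Laplace transforms are then entire, and $\hat f_\varepsilon(z_\varepsilon)\rightharpoonup\hat f(z)$ whenever $z_\varepsilon\to z$. Fix $\Lambda\ge1$.

*Claim.* Along a sequence $\varepsilon\to0$, let $z_\varepsilon\to z$ in $\Gamma_\Lambda$. Let $v_\varepsilon$ solve (10) at $z_\varepsilon$ with bounded data $\tilde p_\varepsilon,\tilde\sigma_\varepsilon$, where $\tilde p_\varepsilon\rightharpoonup\tilde p$ and $\mathcal T_\varepsilon\tilde\sigma_\varepsilon\rightharpoonup\tilde G$. If $v_\varepsilon$ is bounded in $L^2$, then
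$$v_\varepsilon\to R(z)(\tilde p+z^{-1}\operatorname{div}\tilde G_z)\quad\text{in }L^2.$$

Indeed, (11) bounds $v_\varepsilon$ in $H^1_0$, so the sequence is precompact in $L^2$. Test (10) with $J_{z_\varepsilon}\phi$, where $\phi\in C_c^\infty(\Omega)^N$, and use (15)–(17) together with $\rho_\varepsilon\overset*\rightharpoonup\bar\rho$. Every limit point solves the homogenized resolvent equation, whose solution is unique. This proves the claim.

For small $\varepsilon$, every solution of (10) on $\Gamma_\Lambda$ satisfies $\|u\|\le C_\Lambda(\|p\|+\|\sigma\|)$. Otherwise there would be solutions of norm $1$ with data tending to zero, contradicting the claim. In particular uniqueness holds on $\Gamma_\Lambda$, so $z\hat u_\varepsilon$ has the continuation required in Lemma 11.

The claim and the compactness of $\Gamma_\Lambda$ now give $\max_{\Gamma_\Lambda}\|\hat u_\varepsilon-\hat U\|\to0$. Apply Lemma 11 with $j=1$ to $(g,u_\varepsilon-U)$, uniformly over $\|g\|=1$. We obtain
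$$\limsup_{\varepsilon\to0}\ \sup_{t\ge0}\|u_\varepsilon-U\|\le C/\Lambda,$$
with $C$ independent of $\Lambda$. Let $\Lambda\to\infty$. ∎
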